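\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\R{\mathbb R}
\newcommand\E{\mathsf E}
\newcommand\eps{\varepsilon}
\newcommand\Bes{\mathcal B^1_{1,\theta}}

\title{Kolmogorov widths of Besov classes $B^1_{1,\theta}$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Malykhin's theorem
$$
d_n(B^1_{1,\theta}[0,1],L_q[0,1])\asymp
n^{-1/2}\log^{\max(\frac12,1-\frac1\theta)}n,
\quad 2<q<\infty,\ 1\le\theta\le\infty.
$$
The difficult step, a lower bound for the width of a product of octahedra, is
reduced to choosing one coordinate in each factor and averaging over signs.
One hypothesis of that bound turns out to be unnecessary. Neither the wavelet
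description of Besov spaces nor Littlewood--Paley theory is used.
\end{abstract}

\section{Introduction}

For a set $K$ in a real normed space $X$, the Kolmogorov width
$$
d_n(K,X):=\inf_{\dim Q\le n}\ \sup_{x\in K}\ \inf_{y\in Q}\|x-y\|_X
$$
measures how well $K$ can be approximated by a linear subspace $Q\subset X$ of
dimension at most $n$.

Among the Sobolev classes of integer smoothness on a segment, the last one
whose widths resisted computation up to constants was $W^1_1$ in $L_q$,
$2<q<\infty$. The estimates of E.D.~Kulanin~\cite{Kul} and of B.S.~Kashin,
Yu.V.~Malykhin and K.S.~Ryutin~\cite{KMR} placed them between
$n^{-1/2}\log^{1/2}n$ and $n^{-1/2}\log n$. This led Malykhin~\cite{Mal21} to
the neighbouring Besov classes. Later he showed~\cite{Mal25} that the second
order is the true one for $W^1_1$.

We use the standard definition of these classes (\cite{DL}, Chapter~2, \S10).
For $f\in L_1[0,1]$ put $\Delta^2_\tau f(x):=f(x)-2f(x+\tau)+f(x+2\tau)$ and
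$$
\omega_2(f,t)_1:=\sup_{0<\tau\le\min(t,1/2)}\int_0^{1-2\tau}|\Delta^2_\tau f(x)|\,dx,
\qquad F_f(t):=\frac{\omega_2(f,t)_1}{t}.
$$
For $1\le\theta\le\infty$ the class $B^1_{1,\theta}[0,1]$ is the unit ball of the norm
$$
\|f\|_{\Bes}:=\|f\|_1+\|F_f\|_{L_\theta((0,\infty),\,dt/t)}.
$$
Our purpose is to give a simpler proof of the main result of~\cite{Mal21}.

\begin{theorem}[Malykhin]\label{th_besov}
Let $2<q<\infty$. There are $c_q,C_q>0$ such that for every
$\theta\in[1,\infty]$ and every $n\ge2$, with
$\alpha:=\max(\frac12,1-\frac1\theta)$,
$$
c_q\,n^{-1/2}\log^{\alpha}n\le d_n(B^1_{1,\theta}[0,1],L_q[0,1])
\le C_q\,n^{-1/2}\log^{\alpha}n.
$$
\end{theorem}

As in~\cite{Mal21}, the lower bound comes from a product of octahedra. Let
$J_1,\ldots,J_m$ be a partition of $\{1,\ldots,N\}$ into blocks of sizes
$N_1,\ldots,N_m$, and let
$$
\prod_{s=1}^m B_1^{N_s}:=\Bigl\{x\in\R^N\colon \sum_{i\in J_s}|x_i|\le1
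\text{ for every }s\Bigr\}.
$$
Given weights $w_1,\ldots,w_N\ge0$, not all zero, we write
$$
\|x\|_{q,w}^q:=\sum_{i=1}^N w_i|x_i|^q,\quad W:=\sum_{i=1}^N w_i,\quad
\nu_s:=\frac1W\sum_{i\in J_s}w_i,\quad \nu:=\max_s\nu_s.
$$

\begin{theorem}\label{th_oct}
Let $h>0$ and let $X$ be the space $\R^N$ with a norm such that
$\|x\|_X\ge\max(\|x\|_{2,w},h\|x\|_\infty)$. Then for every $n\ge1$
$$
d_n\Bigl(\prod_{s=1}^m B_1^{N_s},X\Bigr)\ge
\frac{1-nW^{-1}\max_i w_i}{h^{-1}+(n\nu/W)^{1/2}}.
$$
\end{theorem}

This contains Theorem~2 of~\cite{Mal21}, which extends Kashin's bound for one
octahedron~\cite{K80}. Indeed, suppose that
$\|x\|_X\ge\max(\|x\|_{q,w},h\|x\|_\infty)$ for some $q\in[2,\infty)$ and that
$\max w_i\le W/(4n)$. By H\"older's inequality, Theorem~\ref{th_oct} applies
with the weights $W^{2/q-1}w_i$, and gives
$$
d_n\Bigl(\prod_{s=1}^m B_1^{N_s},X\Bigr)\ge
\frac{3/4}{h^{-1}+(n\nu)^{1/2}W^{-1/q}}\ge
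\min\Bigl(\frac{W^{1/q}}{4\sqrt{n\nu}},\frac h2\Bigr).
$$
The additional hypothesis $\nu_s\ge Cn^{-1}\log 2m$ of~\cite{Mal21} is not needed.

Let us compare the proofs. In~\cite{Mal21} the bound for octahedra is obtained
by correcting the approximants iteratively, passing to a random set of
coordinates, and proving a correlation inequality by means of Bernstein's
inequality. The passage to functions requires the description of Besov spaces by
Daubechies wavelets, extension to the line and the square function inequality.
The upper bound also requires the known widths of octahedra.

The closest later argument is the one for $W^1_1$ in~\cite{Mal25}. It implies the
lower bound of Theorem~\ref{th_besov} for $\theta=\infty$; smoothing its step
functions leads to the exponent $1-1/\theta$, which is not sharp for $\theta<2$.
It uses the Marcinkiewicz--Paley theorem and an isotropic family of dual vectors
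fitted to the Haar coefficients of step functions.

Our proof of Theorem~\ref{th_oct} shares its principle with~\cite{Mal25}: the
error is tested against a vector whose projection on the approximating subspace
is controlled by a trace. This principle goes back to E.D.~Gluskin~\cite{Gl};
see also~\cite{MR}. Here it suffices to test one coordinate in each block, and
the same inequality serves all $\theta$. The $L_q$ norm enters the lower bound
only through Bessel's and H\"older's inequalities. For the upper bound we place
the Haar coefficients in a single Euclidean ball and approximate that ball by a
random subspace, so the dimension need not be divided among the levels.
Every step beyond textbook facts is proved below.

\section{Proofs}

We begin with the octahedra.

\begin{proof}[Proof of Theorem~\ref{th_oct}]
We may assume that $\|x\|_X=\max(\|x\|_{2,w},h\|x\|_\infty)$. Deleting the
coordinates of zero weight then does not increase the width, so let all $w_i>0$.
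In this proof $\langle x,y\rangle:=\sum w_ix_iy_i$ and $|x|:=\|x\|_{2,w}$.

Suppose that a subspace $Q$, $\dim Q\le n$, approximates the product with
error~$d$. Take an orthonormal basis $(\varphi^l)$ of $Q$ and put
$r_i:=\sum_l\varphi^l_i\varphi^l$. Then
$$
\langle v,r_i\rangle=v_i\quad(v\in Q),\qquad
\langle e_i,r_i\rangle=w_i|r_i|^2,\qquad
\sum_{i=1}^N w_i|r_i|^2=\dim Q,
$$
where $(e_i)$ is the standard basis. In each block $J_s$ choose an index $i_s$
with the smallest $|r_i|$. By the last identity,
\begin{equation}\label{trace}
\sum_{s}\nu_s|r_{i_s}|^2\le n/W.
\end{equation}
For signs $\eps_s=\pm1$ let $u:=\sum\eps_se_{i_s}$ and
$z:=\sum\eps_s\nu_sr_{i_s}$. The point $u$ belongs to the product, so
$\|u-v\|_X\le d$ for some $v\in Q$. Since $\|u-v\|_\infty\le d/h$ and
$|u-v|\le d$, we have
$$
1-\frac dh\le\sum_s\nu_s\eps_sv_{i_s}=\langle v,z\rangle
\le\langle u,z\rangle+d\,|z|.
$$
Average over all choices of signs. By~\eqref{trace},
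$$
\E\langle u,z\rangle=\sum_s\nu_sw_{i_s}|r_{i_s}|^2\le\frac nW\max_i w_i,
\qquad
\E|z|^2=\sum_s\nu_s^2|r_{i_s}|^2\le\frac{n\nu}W.
$$
Thus $1-d/h\le nW^{-1}\max_i w_i+d\,(n\nu/W)^{1/2}$, which is the assertion.
\end{proof}

Three lemmas prepare the proof of Theorem~\ref{th_besov}. The first is used for
the lower bound, the other two for the upper bound. The letter $C$ denotes
absolute constants, and the constants in $\ll$, $\gg$, $\asymp$ depend only
on~$q$.

A lower bound needs an orthogonal system, but not a complete one. Let $\psi$ be
the continuous function on $\R$ that vanishes outside $[0,1]$, is affine on each
quarter of $[0,1]$, and takes the values
$$
0,\ \lambda,\ -2\lambda,\ \lambda,\ 0\qquad\text{at the points}\qquad
0,\ \tfrac14,\ \tfrac12,\ \tfrac34,\ 1,
$$
where $\lambda>0$ is fixed by $\|\psi\|_2=1$. Put
$$
\psi_{k,j}(x):=\psi(4^kx-j),\qquad k\ge0,\quad 0\le j<4^k.
$$
These functions are pairwise orthogonal. Those of one level $k$ do not overlap.
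If $k<k'$, then $\psi_{k,j}$ is affine on the support of $\psi_{k',j'}$, and
$\psi$ is orthogonal to affine functions because it has mean zero and is
symmetric about $1/2$. (A system with jumps is shown to be orthogonal in the same
way in~\cite{Mal25}. We need continuity for the next lemma.)

\begin{lemma}\label{lem_psi}
Let $f=\sum x_{k,j}\psi_{k,j}$ be a finite sum and $a_k:=\sum_j|x_{k,j}|$.
If all $a_k\le1$ and $\sum_k a_k\le M$, where $M\ge1$, then
$\|f\|_{\Bes}\le CM^{1/\theta}$.
\end{lemma}

\begin{proof}
The difference $\Delta^2_\tau\psi(x)$ is $O(\tau)$, and it vanishes unless
$[x,x+2\tau]$ contains one of the five knots. Its $L_1(\R)$ norm is also at most
$4\|\psi\|_1$. Hence $\|\Delta^2_\tau\psi\|_{L_1(\R)}\le C\min(\tau^2,1)$, and
by scaling
$$
F_f(t)\le C\sum_k a_k\min\bigl(4^kt,(4^kt)^{-1}\bigr).
$$
So $\sup F_f\le C$ and $\int_0^\infty F_f(t)\,dt/t\le CM$, which gives
$\|F_f\|_{L_\theta(dt/t)}\le CM^{1/\theta}$. Finally,
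$\|f\|_1\le\sum_k4^{-k}a_k\le4/3$.
\end{proof}

An upper bound needs a complete system, but only a one-sided estimate of the
coefficients, and the Haar system is enough. For a dyadic interval
$I\subset[0,1]$ let $\chi_I$ equal $1$ on its left half $I'$, $-1$ on its right
half $I''$, and $0$ elsewhere. For $f\in L_1[0,1]$ put
$$
c_I:=\frac1{|I|}\int f\chi_I,\qquad
b_k:=\Bigl(\sum_{|I|=2^{-k}}c_I^2\Bigr)^{1/2},\quad k\ge0.
$$
The next lemma is a discrete form of the classical embedding
$\Bes\hookrightarrow\mathcal B^{1/2}_{2,\theta}$.

\begin{lemma}\label{lem_haar}
$\|(b_k)\|_{\ell_\theta}\le C\|f\|_{\Bes}$.
\end{lemma}

\begin{proof}
Let $|I|=2^{-k}$, $\tau:=2^{-k-2}$, and let $A_1,\ldots,A_4$ be the means of $f$
over the consecutive quarters $I_1,\ldots,I_4$ of $I$. Put
$$
D_i:=A_i-2A_{i+1}+A_{i+2}=\frac1\tau\int_{I_i}\Delta^2_\tau f,\qquad i=1,2.
$$
The sum of $|D_1|+|D_2|$ over all $I$ of this length is at most $F_f(\tau)$.
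From $c_I=(A_1+A_2-A_3-A_4)/4$, $c_{I'}=(A_1-A_2)/2$ and $c_{I''}=(A_3-A_4)/2$
we get
$$
c_{I'}=\frac{c_I}2+\frac{3D_1+D_2}8,\qquad
c_{I''}=\frac{c_I}2-\frac{D_1+3D_2}8.
$$
As $I$ varies, the first summands form a vector of $\ell_2$ norm $b_k/\sqrt2$,
and the second summands form a vector of $\ell_1$ norm at most $F_f(\tau)/2$.
Therefore
$$
b_{k+1}\le 2^{-1/2}b_k+\tfrac12F_f(2^{-k-2}),\qquad b_0\le\|f\|_1.
$$
Since $\omega_2$ is non-decreasing, $F_f(\tau)\le2F_f(t)$ for
$t\in[\tau,2\tau]$. Hence the sequence $(F_f(2^{-k-2}))_{k\ge0}$ has
$\ell_\theta$ norm at most $C\|F_f\|_{L_\theta(dt/t)}$. It follows that the
$\ell_\theta$ norm $S$ of any initial segment $(b_0,\ldots,b_L)$ satisfies
$S\le2^{-1/2}S+C\|f\|_{\Bes}$, and this proves the lemma.
\end{proof}

The last lemma is known. It is the dual form of V.D.~Milman's ``low $M^*$
estimate'', in the version of A.~Pajor and N.~Tomczak-Jaegermann~\cite{PT}. We
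include the short proof of Y.~Plan and R.~Vershynin (see~\cite{Ver}), together
with the case of the contraction principle~\cite{LT} that it uses. Below
$B_2^N$, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the usual Euclidean ball,
norm and scalar product.

\begin{lemma}\label{lem_ball}
Let $T$ be a linear map from $\R^N$ to a normed space $Y$, and let $g$ be a
standard Gaussian vector in $\R^N$. Then for $n\ge1$
$$
d_n(TB_2^N,Y)\le\sqrt{2\pi/n}\ \E\|Tg\|_Y.
$$
\end{lemma}

\begin{proof}
Let $Z:=\{T^*y^*\colon\|y^*\|_{Y^*}\le1\}$, so that
$\|Tx\|_Y=\sup_{z\in Z}\langle x,z\rangle$. Take copies $g_i,g_i'$ of $g$ and
random signs $\eps_i$, $i=1,\ldots,n$, all independent. By the Hahn--Banach
theorem, the span of $Tg_1,\ldots,Tg_n$ approximates $TB_2^N$ with error
$\sup\{|z|\colon z\in Z,\ z\perp g_1,\ldots,g_n\}$. Using
$\E|\langle g_i',z\rangle|=\sqrt{2/\pi}\,|z|$, Jensen's inequality and the
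symmetry between $g_i$ and $g_i'$, we obtain
\begin{align*}
n\sqrt{2/\pi}\ d_n(TB_2^N,Y)
&\le\E\sup_{z\in Z}\sum_i\bigl(\sqrt{2/\pi}\,|z|-|\langle g_i,z\rangle|\bigr)\\
&\le\E\sup_{z\in Z}\sum_i\eps_i\bigl(|\langle g_i',z\rangle|-|\langle g_i,z\rangle|\bigr)\\
&\le2\,\E\sup_{z\in Z}\sum_i\eps_i|\langle g_i,z\rangle|.
\end{align*}
The absolute values in the last line can be removed one at a time without
decreasing the expectation. Indeed, fix everything except one sign, and note
that for bounded functions $A,a$ on $Z$
\begin{align*}
\sup(A+|a|)+\sup(A-|a|)&\le\sup_{z,z'}\bigl(A(z)+A(z')+|a(z)-a(z')|\bigr)\\
&=\sup(A+a)+\sup(A-a).
\end{align*}
What remains is $2\,\E\|T\sum_i\eps_ig_i\|_Y=2\sqrt n\,\E\|Tg\|_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_besov}]
Denote the width in the statement by $d_n$.

\textbf{Lower bound.}
As in~\cite{Mal21}, we use about $\log n$ levels lying just beyond the scale
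$1/n$. Put
$$
k_0:=\lceil\log_4n\rceil,\qquad m:=\lceil(q-2)k_0/4\rceil\asymp\log n,\qquad
h:=4^{-(k_0+m)/q}.
$$
Since $q>2$,
\begin{equation}\label{h}
h^{-1}\ll n^{\frac14+\frac1{2q}}\ll\sqrt n/m.
\end{equation}
Let $X$ be the space of vectors $(x_{k,j})$, $k_0<k\le k_0+m$, $0\le j<4^k$, with
the weights $w_{k,j}:=4^{-k}$ and the norm $\max(\|x\|_{2,w},h\|x\|_\infty)$.
Each level has total weight $1$, so $W=m$; also $n\max w_{k,j}\le1/4$.

Apply Theorem~\ref{th_oct} twice. If all coordinates form one block, we get an
octahedron $K_1$, and $\nu=1$. If each level is a block, we get a product $K_m$ of
$m$ octahedra, and $\nu=1/m$. In view of~\eqref{h},
\begin{equation}\label{two}
d_n(K_1,X)\gg\sqrt{m/n},\qquad d_n(K_m,X)\gg m/\sqrt n.
\end{equation}

Define $U\colon L_q[0,1]\to X$ by $(Uf)_{k,j}:=4^k\int f\psi_{k,j}$. We have
$\|\psi_{k,j}\|_2^2=4^{-k}$ and $\|\psi_{k,j}\|_{q'}\le4^{-k/q'}$, where
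$q'=q/(q-1)<2$. Bessel's and H\"older's inequalities give
$$
\|Uf\|_{2,w}\le\|f\|_2\le\|f\|_q,\qquad |(Uf)_{k,j}|\le4^{k/q}\|f\|_q.
$$
So $\|U\|\le1$, and $U$ does not increase widths. By orthogonality, $U$ maps
$\sum x_{k,j}\psi_{k,j}$ to $x$. Lemma~\ref{lem_psi}, with $M=1$ and $M=m$,
now shows that
$$
K_1\subset C\,U(B^1_{1,\theta}),\qquad
K_m\subset Cm^{1/\theta}\,U(B^1_{1,\theta}).
$$
Together with~\eqref{two} this yields
$d_n\gg n^{-1/2}\max(m^{1/2},m^{1-1/\theta})\asymp n^{-1/2}\log^\alpha n$.

\textbf{Upper bound.}
This time let $m:=\lceil q\log_2n\rceil$ and $N:=2^m-1$, and define
$T\colon\R^N\to L_q[0,1]$ by $Tx:=\sum_{|I|>2^{-m}}x_I\chi_I$. At almost every
point of $[0,1]$ the value of $Tg$ is a centered Gaussian variable of variance
$m$. Hence $\E\|Tg\|_q\le(\E\|Tg\|_q^q)^{1/q}\ll\sqrt m$, and by
Lemma~\ref{lem_ball}
\begin{equation}\label{ball}
d_{n-1}(TB_2^N,L_q)\ll\sqrt{m/n}.
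\end{equation}

Let $f\in B^1_{1,\theta}$. By Lemma~\ref{lem_haar},
$$
\Bigl\|\sum_{|I|=2^{-k}}c_I\chi_I\Bigr\|_q
=2^{-k/q}\Bigl(\sum_{|I|=2^{-k}}|c_I|^q\Bigr)^{1/q}
\le2^{-k/q}b_k\ll2^{-k/q}.
$$
So the Haar series of $f$, which converges to $f$ in $L_1$, converges in $L_q$
as well. With $c:=(c_I)_{|I|>2^{-m}}$ we get
$$
\Bigl\|f-\int_0^1f-Tc\Bigr\|_q\ll2^{-m/q}\le\frac1n.
$$
By H\"older's inequality and Lemma~\ref{lem_haar} again,
$$
|c|=\Bigl(\sum_{k<m}b_k^2\Bigr)^{1/2}\ll m^{\max(0,\frac12-\frac1\theta)}
=m^{\alpha-1/2}.
$$
Adding the constant functions to the subspace from~\eqref{ball}, we conclude that
$$
d_n\ll m^{\alpha-1/2}\sqrt{m/n}+1/n\ll n^{-1/2}\log^\alpha n.
$$
This completes the proof.
\end{proof}

\section{Future work}

Theorem~\ref{th_oct} allows any number of blocks, and tensor products of the
functions $\psi_{k,j}$ remain orthogonal. It is therefore natural to try the
same argument for classes of mixed smoothness in several variables. We have
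also made no attempt to find how the best constants in
Theorem~\ref{th_besov} behave as $q\to2$ or $q\to\infty$.

\end{document}
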